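\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof}: }{\hfill$\Box$\par\medskip}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\cell}{\mathtt{cell}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Simpler Orthogonal Range Reporting for Fat Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Chan, Nekrich, and Smid on planar range reporting with fat query rectangles. The theorem says that $n$ points of a $U\times U$ grid can be stored in $O(n)$ words so that the $k$ points in any axis-parallel rectangle of constant aspect ratio are found in $O(\log\log U+k)$ time.

The original proof relies on advanced data structures for range reporting in two and three dimensions and for planar point location. Our proof needs one quadtree, binary search, and bit masks. The only result that it takes from the literature is static perfect hashing.
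\end{abstract}

\section{Introduction}
\label{sec:intro}

An orthogonal range reporting query asks for all points of a stored set $P$ that lie in an axis-parallel rectangle $Q$. The query is \emph{fat} if the longer side of $Q$ is at most a constant times the shorter side. Throughout, $P$ is a set of $n$ points of the grid $[U]^2=\{0,\ldots,U-1\}^2$, queries have integer corners, and $k=|P\cap Q|$.

For arbitrary rectangles, $O(\log\log U+k)$ query time can be achieved with $O(n\log^{\eps}n)$ words, and linear space can be achieved at a cost of $O(\log^{\eps}n)$ per reported point~\cite{ChanLP11}. Chan, Nekrich, and Smid~\cite[Theorem~1]{CNS19} showed that fat queries admit linear space and $O(\log\log U+k)$ time simultaneously. We give a new proof of this theorem, with the same worst-case bounds. Their paper also contains two independent three-dimensional results, which we do not treat.

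The proof in~\cite{CNS19} marks nodes of a compressed quadtree and derives a rectangular subdivision from the marks. The rectangles that meet a query are of three types, and each type is found by a different tool: optimal orthogonal point location~\cite{Chan13}, general planar range reporting~\cite{ChanLP11}, and three-dimensional four-sided range reporting~\cite{ChanLP11}. A case analysis bounds the number of rectangles that cut across the query, and a grid with look-up tables handles the points inside one rectangle. We need neither the subdivision nor any of these data structures; see Table~\ref{tab:compare}.

\begin{table}[tbh]
\centering
\begin{tabular}{|l|c|p{7.2cm}|}\hline
Reference & Query Time & Main Ingredients Used Without Proof\\ \hline
\cite{CNS19} & $O(\log\log U+k)$ & 2-d range reporting, 3-d four-sided reporting, orthogonal point location\\
\cite{ChazelleE87} with \cite{Chan13} & $O(\log\log U+k)$ & 3-d dominance reporting (shallow cuttings, orthogonal point location)\\
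{\bf This paper} & $O(\log\log U+k)$ & perfect hashing\\ \hline
\end{tabular}
\caption{Linear-space solutions for fat queries. The second row is explained under Related Work.}
\label{tab:compare}
\end{table}

In Section~\ref{sec:tree} we build a quadtree in which every node keeps its extreme points and passes the other points to its children. A search in this tree wastes time only along the four paths that lead to the corners of a query square. Each path involves $O(\log U)$ points, so a subset of them fits in $O(1)$ words, and neighboring paths can share one copy of these points. Section~\ref{sec:query} turns these observations into a query algorithm. The short bit-mask routine for $O(\log U)$ points is given in Appendix~\ref{sec:small}.

We work on the standard word RAM with words of $\Omega(\log U)$ bits. Rounding $U$ up, we assume $U=2^h$ with $h\ge 2$. By a \emph{dictionary} we mean the structure of Fredman, Koml\'os, and Szemer\'edi~\cite{FKS84}: it stores $m$ key-value pairs of $O(1)$ words each in $O(m)$ words, and it finds the value of a given key, or reports that the key is absent, in $O(1)$ worst-case time.

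\myparagraph{Related Work.}
As noted in~\cite{CNS19}, cutting a square along a diagonal and applying the triangle reporting structure of Chazelle and Edelsbrunner~\cite{ChazelleE87} gives linear space and $O(\log n+k)$ time. The standard lifting $(x,y)\mapsto(x,y,x+y)$ turns each of the two triangles into an orthant, so the theorem can also be deduced from optimal three-dimensional dominance reporting~\cite{Afshani08,Chan13}. This deduction is brief, but it leaves all the work to a data structure built on shallow cuttings and optimal orthogonal point location.

The individual devices that we use are known. Our tree is a variant of McCreight's priority search tree~\cite{McCreight85}. Extreme objects in all axis directions are stored at the nodes of the box-trees of Agarwal et al.~\cite{ABGHH02} and of the priority R-tree~\cite{ABHY04}. Extreme points also serve in~\cite{CNS19} as witnesses for regions that are cut by one side of the query. Copying the points that lie on and beside a search path is the path caching technique of Ramaswamy and Subramanian~\cite{RS94}; for related RAM methods for three-sided queries see~\cite{FMNT87} and the account in~\cite{Brodal14}. Binary search over hashed levels is due to Willard~\cite{Willard83} and is standard for quadtrees~\cite{HarPeled11}. Bit masks for small sets are folklore. Our contribution is to show that these devices together suffice for the theorem.

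\section{Quadtree with Extreme Points}
\label{sec:tree}

In this section we define the tree and the small point sets that are used to skip its paths.

Every node $v$ has a square $\cell(v)$ of grid points and a set $P(v)\subseteq\cell(v)$. For the root these are $[U]^2$ and $P$. Let $E(v)$ consist of a leftmost, a rightmost, a lowest, and a highest point of $P(v)$. Ties are broken arbitrarily, the four points need not be distinct, and $E(v)=\emptyset$ if $P(v)=\emptyset$. If $E(v)=P(v)$, then $v$ is a leaf. Otherwise $v$ has four children, whose cells are the quadrants of $\cell(v)$, and each child $u$ receives
\[
P(u)=\bigl(P(v)\setminus E(v)\bigr)\cap\cell(u).
\]
Only the points of $E(v)$ are stored at $v$.

Every point of $P$ is stored at exactly one node, and every internal node stores at least one point. Hence there are at most $n$ internal nodes and at most $3n+1$ leaves, without any path compression. A node whose cell is a single grid point is a leaf, so the height is at most $h$. The cells of the leaves partition $[U]^2$.

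The following lemma contains all the geometry that we need.

\begin{lemma}
\label{lemma:corner}
Let $Q=[a,b]\times[c,d]$ be a square, and suppose that $\cell(v)$ contains no corner of $Q$. If $Q$ contains a point of $P(v)$, then it contains a point of $E(v)$.
\end{lemma}
\begin{proof}
Let $p\in P(v)\cap Q$ and $\cell(v)=X\times Y$. As the cell contains no corner, $X$ misses both $a$ and $b$, or $Y$ misses both $c$ and $d$. By symmetry assume the former. Since $X$ meets $[a,b]$, it lies strictly between $a$ and $b$. Both $Q$ and $\cell(v)$ are squares, so $Y$ is shorter than $[c,d]$ and misses $c$ or $d$. By symmetry assume $c\notin Y$. Since $Y$ meets $[c,d]$, it lies above $c$. The lowest point $e\in E(v)$ now satisfies $a<x(e)<b$ and $c<y(e)\le y(p)\le d$.
\end{proof}

\myparagraph{Grouping the Leaves.}
List the leaves in depth-first order and cut the list into \emph{groups} of $h$ consecutive leaves; the last group may be smaller. For a group $G$, let $A(G)$ be the set of internal nodes that have a leaf of $G$ below them. Let $S(G)$ be the set of all points stored at children of nodes in $A(G)$.

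\begin{lemma}
\label{lemma:groups}
Every set $S(G)$ has $O(h)$ points, and $\sum_G|S(G)|=O(n)$.
\end{lemma}
\begin{proof}
At most $2h$ nodes of $A(G)$ are ancestors of the first or the last leaf of $G$. The leaves below a node are consecutive, so each remaining node of $A(G)$ has all its leaves in $G$. The remaining nodes are therefore internal nodes of a forest with at most $h$ leaves in which every internal node has four children, and there are fewer than $h$ of them. Thus $|A(G)|\le 3h$ and $|S(G)|\le 4\cdot4\cdot3h=48h$. There are at most $(3n+1)/h$ full groups, which contribute $O(n)$ to the sum. An incomplete last group contributes at most $n$.
\end{proof}

\section{Range Reporting for Fat Rectangles}
\label{sec:query}

\myparagraph{Data Structure.}
We store three things.
\begin{enumerate}
\item[A.] The tree with its sets $E(v)$. Each point has a pointer to the node that stores it, and each leaf has a pointer to its group.
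\item[B.] A dictionary of all nodes. A node whose cell consists of $2^\ell\times2^\ell$ grid points has the key $(\ell,\lfloor x/2^\ell\rfloor,\lfloor y/2^\ell\rfloor)$, where $(x,y)$ is any point of the cell.
\item[C.] For each group $G$, the bit-mask structure of Lemma~\ref{lemma:small} (Appendix~\ref{sec:small}) on $S(G)$. It has linear size and reports $S(G)\cap Q$ in $O(\log h+|S(G)\cap Q|)$ time.
\end{enumerate}
Items A and B take $O(n)$ words because the tree has $O(n)$ nodes. Item C takes $O(n)$ words by Lemma~\ref{lemma:groups}.

Item B lets us find the leaf whose cell contains a given point $(x,y)\in[U]^2$. Indeed, for $0\le\ell\le h$ the key $(\ell,\lfloor x/2^\ell\rfloor,\lfloor y/2^\ell\rfloor)$ is present exactly when $2^\ell$ is at least the width of that cell. A binary search on $\ell$ thus finds the leaf in $O(\log h)$ time.

\myparagraph{Query Algorithm.}
Suppose first that $Q$ is a square. Call a node $v$ \emph{useful} if $E(v)\cap Q\neq\emptyset$; this can be tested in constant time. We collect the useful nodes in a list. A flag at each node prevents it from being added twice, and the flags of the listed nodes are cleared at the end.
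\begin{enumerate}
\item Add the root if it is useful.
\item For each corner of $Q$ that lies in $[U]^2$, find the leaf that contains it and the group $G$ of this leaf. Compute $S(G)\cap Q$, and add the nodes that store these points.
\item Scan the growing list. For each node $v$, output $E(v)\cap Q$ and append the useful children of~$v$.
\end{enumerate}

\begin{lemma}
\label{lemma:correct}
The algorithm outputs every point of $P\cap Q$ exactly once.
\end{lemma}
\begin{proof}
Each point is stored at exactly one node, so it suffices to show that every useful node $u$ enters the list. We use induction on the depth of $u$. Step~1 handles the root. Otherwise let $v$ be the parent of $u$.

Suppose that $\cell(v)$ contains a corner of $Q$. The leaf that contains this corner is below $v$, so its group $G$ satisfies $v\in A(G)$. Hence $E(u)\subseteq S(G)$, and step~2 adds $u$.

Suppose that $\cell(v)$ contains no corner of $Q$. Since $E(u)\subseteq P(v)$, Lemma~\ref{lemma:corner} shows that $v$ is useful. By induction $v$ enters the list, and step~3 then adds $u$ if it is not already there.
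\end{proof}

\myparagraph{Analysis of Query Time.}
Step~2 takes $O(\log h+k)$ time for each of at most four corners. Only useful nodes enter the list, and there are at most $k$ of them, so steps~1 and~3 take $O(1+k)$ time. The total is $O(\log\log U+k)$.

Now let $Q$ be a rectangle of aspect ratio $\alpha$, say with $W$ columns and $H\le W$ rows of grid points. Cover it from left to right by $\lceil W/H\rceil\le\lceil\alpha\rceil$ squares of $H\times H$ grid points, moving the last one left until it fits in $Q$. Only the last two squares can overlap. We query each square and omit from the last answer the points of the preceding square. This takes $O(\alpha\log\log U+k)$ time. We have proved the following.

\begin{theorem}
\label{theor:main}
Any set of $n$ points in $[U]^2$ can be stored in $O(n)$ words so that the $k$ points in a fat axis-parallel query rectangle are reported in $O(\log\log U+k)$ worst-case time. The same data structure answers a query of any aspect ratio $\alpha$ in $O(\alpha\log\log U+k)$ time.
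\end{theorem}

\begin{thebibliography}{99}

\bibitem{Afshani08}
P.~Afshani.
\newblock On dominance reporting in 3D.
\newblock In {\em Proc.\ 16th European Symposium on Algorithms (ESA)}, pages 41--51, 2008.

\bibitem{ABGHH02}
P.~K. Agarwal, M.~de~Berg, J.~Gudmundsson, M.~Hammar, and H.~J. Haverkort.
\newblock Box-trees and R-trees with near-optimal query time.
\newblock {\em Discrete \& Computational Geometry}, 28:291--312, 2002.

\bibitem{ABHY04}
L.~Arge, M.~de~Berg, H.~J. Haverkort, and K.~Yi.
\newblock The priority R-tree: a practically efficient and worst-case optimal R-tree.
\newblock In {\em Proc.\ ACM SIGMOD}, pages 347--358, 2004.

\bibitem{Brodal14}
G.~S. Brodal, A.~C. Kaporis, A.~N. Papadopoulos, S.~Sioutas, K.~Tsakalidis, and K.~Tsichlas.
\newblock Dynamic 3-sided planar range queries with expected doubly-logarithmic time.
\newblock {\em Theoretical Computer Science}, 526:58--74, 2014.

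\bibitem{Chan13}
T.~M. Chan.
\newblock Persistent predecessor search and orthogonal point location on the word RAM.
\newblock {\em ACM Trans. Algorithms}, 9(3):22, 2013.

\bibitem{ChanLP11}
T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu.
\newblock Orthogonal range searching on the RAM, revisited.
\newblock In {\em Proc.\ 27th Symposium on Computational Geometry (SoCG)}, pages 1--10, 2011.

\bibitem{CNS19}
T.~M. Chan, Y.~Nekrich, and M.~Smid.
\newblock Orthogonal range reporting and rectangle stabbing for fat rectangles.
\newblock arXiv:1905.02322, 2019.

\bibitem{ChazelleE87}
B.~Chazelle and H.~Edelsbrunner.
\newblock Linear space data structures for two types of range search.
\newblock {\em Discrete \& Computational Geometry}, 2:113--126, 1987.

\bibitem{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
\newblock Storing a sparse table with $O(1)$ worst case access time.
\newblock {\em J. ACM}, 31(3):538--544, 1984.

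\bibitem{FMNT87}
O.~Fries, K.~Mehlhorn, S.~N\"aher, and A.~Tsakalidis.
\newblock A $\log\log n$ data structure for three-sided range queries.
\newblock {\em Information Processing Letters}, 25(4):269--273, 1987.

\bibitem{HarPeled11}
S.~Har-Peled.
\newblock {\em Geometric Approximation Algorithms}, chapter~2.
\newblock American Mathematical Society, 2011.

\bibitem{McCreight85}
E.~M. McCreight.
\newblock Priority search trees.
\newblock {\em SIAM J. Comput.}, 14(2):257--276, 1985.

\bibitem{RS94}
S.~Ramaswamy and S.~Subramanian.
\newblock Path caching: a technique for optimal external searching.
\newblock In {\em Proc.\ 13th Symposium on Principles of Database Systems (PODS)}, pages 25--35, 1994.

\bibitem{Willard83}
D.~E. Willard.
\newblock Log-logarithmic worst-case range queries are possible in space $\Theta(N)$.
\newblock {\em Information Processing Letters}, 17(2):81--84, 1983.

\end{thebibliography}

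\appendix

\section{Range Reporting on $O(\log U)$ Points}
\label{sec:small}

Here we supply the structure used in item~C. It works for rectangles of any shape.

\begin{lemma}
\label{lemma:small}
A set $S\subseteq[U]^2$ of $m=O(h)$ points can be stored in $O(m+1)$ words so that, for any $Q=[a,b]\times[c,d]$, the set $S\cap Q$ is reported in $O(\log h+|S\cap Q|)$ time.
\end{lemma}
\begin{proof}
Number the points $p_0,\ldots,p_{m-1}$ and represent a subset of $S$ by an $m$-bit mask, which occupies $O(1)$ words. Store the points sorted by $x$-coordinate, together with the mask of each of the $m+1$ prefixes of this order. Do the same for the $y$-coordinate. Also store a dictionary that maps $2^i$ to $p_i$.

Two binary searches find the prefixes $\{p: x(p)<a\}$ and $\{p: x(p)\le b\}$. The exclusive-or of their masks represents $\{p: a\le x(p)\le b\}$. We obtain the mask of $\{p: c\le y(p)\le d\}$ in the same way, and the bitwise {\sc and} of the two results is the mask $M$ of $S\cap Q$. While $M\neq0$, compute $M'=M\ \textsc{and}\ (M-1)$, which is $M$ with its lowest set bit cleared. Then $M-M'=2^i$ for some $i$; we look up and report $p_i$, and replace $M$ by $M'$. The searches take $O(\log h)$ time, and each reported point takes constant time.
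\end{proof}

\end{document}
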